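# An explicit construction of proper holomorphic discs in cones of $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

## 1. Results.

We write $U=\{\zeta\in\mathbb C:|\zeta|<1\}$ and $T=bU$. Proper holomorphic discs through a given point were found by Forstnerič and Globevnik [FG1] in smoothly bounded pseudoconvex domains, and by Globevnik [Glo] in all Stein manifolds of dimension at least two. Both constructions raise the boundary of a disc through the levels of a strongly plurisubharmonic exhaustion function. In [FG2] the two authors turned to the functions
$$
\rho_c(x_1+iy_1,x_2+iy_2)=x_1^2+x_2^2-c\,(y_1^2+y_2^2), \tag{1.1}
$$
which are not exhaustions of $\mathbb C^2$ when $c\ge0$. The purpose of this note is to give a short and elementary proof of their main result [FG2, theorem 1.2].

**1.1 Theorem.** *Let $c<1$. Let $h\colon\overline U\to\mathbb C^2$ be continuous on $\overline U$ and holomorphic in $U$, let $0<r<1$ and $\epsilon>0$, and let $A\subset U$ be finite. Then there is a proper holomorphic map $f\colon U\to\mathbb C^2$ such that*

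(i) $\rho_c(f(\zeta))\to+\infty$ *as* $|\zeta|\to1$,

(ii) $\rho_c(f)>\rho_c(h)-\epsilon$ *on* $U$,

(iii) $|f(\zeta)-h(\zeta)|<\epsilon$ *for* $|\zeta|\le r$, *and*

(iv) $f=h$ *on* $A$.

*For $c\ge1$, no proper holomorphic map $f\colon U\to\mathbb C^2$ has $\rho_c\circ f$ bounded below.*

The statement in [FG2] assumes that $\rho_c(h)>M$ on $T$ for some $M\in\mathbb R$, which is always true. By compactness, (iii) for the Euclidean distance gives (iii) for any metric inducing the usual topology. For $0<c<1$ the theorem yields proper discs in the real cone $\{\rho_c>0\}$. Discs in such cones appear in the recent work of Colding and Minicozzi [CM] on the area growth of holomorphic curves.

The only proof of the first part known to us is the original one. It uses small discs in the zero set of the Levi polynomial, obtained by Morse theory and parametrized by a continuous family of conformal maps. An estimate of critical points shows that these discs raise a positive boundary level by a fixed factor. To reach a positive level, the procedure of [Glo] is invoked: one crosses the critical level by a non-holomorphic deformation and cancels it later. For exhaustion functions, Drinovec Drnovšek and Forstnerič [DF] replaced this procedure by a temporary change of the function being raised. The second part of the theorem is deduced in [FG2] from the theorems of Fatou, Nevanlinna, Frostman and Lusin–Privalov.

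Here all these steps are avoided. A single formula, (3.4) below, raises the boundary from any level to any other, whether or not the critical level lies between them. The point is that the Levi polynomial need not vanish on the correction. It is enough that its real part be almost nonnegative, and we can prescribe its values by solving a linear equation. The second part follows from the maximum principle. Apart from that principle, the only theorem of substance that we use is uniform approximation by trigonometric polynomials.

The same method gives the other existence theorem of that paper [FG2, theorem 4.1].

**1.2 Theorem.** *Let $n\ge2$ and $0<r<1$. Let $h\colon\overline U\to\mathbb C^n$ be continuous and holomorphic in $U$, and assume that no component of $h$ vanishes anywhere on $\{r\le|\zeta|\le1\}$. Then $h$ is a uniform limit on $\{|\zeta|\le r\}$ of proper holomorphic maps $f\colon U\to\mathbb C^n$ whose components have no zeros in $\{r\le|\zeta|<1\}$.*

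Our proof produces two harmonic functions on $U$ whose maximum tends to $+\infty$ at $T$, and a proper disc in $\mathbb C^2$ missing both axes. These are theorems 1.4 and 1.3 of [FG2], where an unpublished proof by Rosay is also mentioned. Proper harmonic maps $U\to\mathbb R^2$ were constructed by Božin [Boz] as well, and Alarcón and López [AL] obtained such pairs of functions on every open Riemann surface. We neither use nor reprove the cluster set theorem [FG2, theorem 1.5].

Several ingredients are borrowed. Approximating coefficients by Laurent polynomials and then substituting a high power of the variable is the approximate Riemann–Hilbert method of [FG1] and [FG2]. The limit argument in proposition 2.3 is the usual one from those papers. Making a large move while a pluriharmonic function is kept fixed, after first securing a small part of the boundary, is an idea we take from [AL], where the function is linear. The use of high powers in section 5 is familiar from proofs of Radó's theorem; see [Gli] and [Rud, chapter 12]. What we believe to be new is the combination of lemma 2.1 with formula (3.4).

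## 2. Lifting in one step.

In this section we isolate the property of a function that is needed for the construction, and we prepare two tools for verifying it.

Let $\rho\colon\mathbb C^2\to\mathbb R$ be continuous. We say that $\rho$ **permits lifting** if, for every continuous map $h\colon\overline U\to\mathbb C^2$, every finite set $A\subset U$, and all numbers $L\in\mathbb R$, $\epsilon>0$, $0<r<1$, there is a $\mathbb C^2$-valued map $\lambda$, holomorphic near $\overline U$, such that

(a) $\rho(h+\lambda)>L$ on $T$,

(b) $\rho(h+\lambda)>\rho(h)-\epsilon$ on $\overline U$,

(c) $|\lambda(\zeta)|<\epsilon$ for $|\zeta|\le r$, and

(d) $\lambda=0$ on $A$.

This property is invariant under complex linear changes of coordinates. In verifying it we are free to increase $r$.

**2.1 Lemma.** *For any $\eta>0$ and $K>0$ there are holomorphic polynomials $G,S$ in one variable with $G(0)=S(0)=0$ such that*
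$$
\operatorname{Re}G>-\eta\ \text{ on }\overline U,\qquad \max\{\operatorname{Re}G,\operatorname{Re}S\}>K\ \text{ on }T.
$$

*Proof.* Choose a continuous real function $\varphi>-\eta$ on $T$ with mean zero and with $\varphi>K$ on some closed arc $I$; a tall narrow bump minus its mean will do. Choose a continuous real function $\psi$ with mean zero such that $\psi>K$ off the interior of $I$, by making it very negative inside $I$. These strict inequalities persist when $\varphi$ and $\psi$ are replaced by close trigonometric polynomials with mean zero. The latter are the real parts on $T$ of polynomials $G$ and $S$ vanishing at $0$. The minimum principle gives $\operatorname{Re}G>-\eta$ on $\overline U$. ∎

**2.2 Lemma.** *Let $Z\subset U$ be finite and nonempty, and let $B$ be a finite Blaschke product with zero set $Z$. Let $R_1,\dots,R_m$ be rational functions with no poles in $\overline U\setminus Z$, and let $F_1,\dots,F_m\colon\mathbb C\to\mathbb C^2$ be entire maps vanishing at $0$. Then for large $N$ the map*
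$$
\lambda_N=\sum_{j=1}^m R_j\cdot F_j(B^N)
$$
*is holomorphic near $\overline U$ and vanishes on $Z$. Moreover, $\lambda_N\to0$ uniformly on compact subsets of $U$.*

*Proof.* Each $F_j(B^N)$ vanishes to order at least $N$ on $Z$, which gives the first claim. On any circle $|\zeta|=s<1$ surrounding $Z$, the $R_j$ are bounded and $B^N\to0$ uniformly. Hence $\lambda_N\to0$ uniformly on this circle, and by the maximum principle also inside it. ∎

If $A\subset Z$, then for large $N$ such a map satisfies (c) and (d). By uniform continuity it also satisfies (b) on $\{|\zeta|\le r\}$. Thus only (a), and (b) on the annulus $\{r\le|\zeta|\le1\}$, will have to be checked.

**2.3 Proposition.** *If $\rho$ permits lifting, then the first part of theorem 1.1 holds with $\rho$ in place of $\rho_c$.*

*Proof.* Put $f_0=h$, $r_0=r$ and $\epsilon_k=2^{-k-1}\epsilon$. Given $f_{k-1}$ and $r_{k-1}$, let $\lambda_k$ satisfy (a)–(d) for the map $f_{k-1}$, the set $A$, and the numbers $k,\epsilon_k,r_{k-1}$. Set $f_k=f_{k-1}+\lambda_k$. By (a) we can choose $r_k$ with $(1+r_{k-1})/2<r_k<1$ such that
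$$
\rho(f_k(\zeta))>k\qquad(r_k\le|\zeta|\le1).
$$
By (c) and (d), the maps $f_k$ converge uniformly on compact subsets of $U$ to a holomorphic map $f$ satisfying (iii) and (iv). Summing (b) gives
$$
\rho(f)\ge\rho(f_k)-\epsilon/2\quad\text{on }U\qquad(k\ge0).
$$
For $k=0$ this gives (ii). For $k\ge1$ it gives $\rho(f)>k-\epsilon$ on $\{r_k\le|\zeta|<1\}$, which proves (i). Since $\rho$ is bounded on compact sets, (i) implies that $f$ is proper. ∎

## 3. Proper discs in real cones.

By proposition 2.3, the first part of theorem 1.1 is a consequence of the following.

**3.1 Proposition.** *For every $c<1$ the function $\rho_c$ permits lifting.*

*Proof.* We have $\rho_c=\frac{1-c}2|z|^2+\frac{1+c}2\operatorname{Re}(z_1^2+z_2^2)$. Introduce the coordinates
$$
u=\tfrac12\sqrt{1-c}\,(z_1+iz_2),\qquad v=\pm\tfrac12\sqrt{1-c}\,(z_1-iz_2),
$$
with the plus sign if $c\ge-1$ and the minus sign otherwise. In these coordinates, which we use for the rest of the proof, $\rho_c$ becomes
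$$
\rho=|u|^2+|v|^2+2\kappa\operatorname{Re}(uv),\qquad \kappa=\frac{|1+c|}{1-c}\ge0. \tag{3.1}
$$
Let $h=(h_1,h_2)$, $A$, $L$, $\epsilon$ and $r$ be given. Put $p=\overline{h_1}+\kappa h_2$ and $q=\overline{h_2}+\kappa h_1$. For any $\lambda=(\alpha,\beta)$,
$$
\rho(h+\lambda)=\rho(h)+|\lambda|^2+2\operatorname{Re}(p\alpha+q\beta+\kappa\alpha\beta). \tag{3.2}
$$

Choose Laurent polynomials $a,b$ with $|p-a|^2+|q-b|^2<\epsilon/4$ on $T$. The smooth curve $a(T)$ has no interior in $\mathbb C$. Hence, after adding a small constant to $a$, we may also assume that $a$ has no zeros on $T$. Increase $r$ so that both conditions hold on the annulus $V=\{r\le|\zeta|\le1\}$. There the Cauchy–Schwarz inequality gives
$$
2|(p-a)\alpha+(q-b)\beta|\le\sqrt\epsilon\,|\lambda|\le\tfrac12\epsilon+\tfrac12|\lambda|^2,
$$
and therefore
$$
\rho(h+\lambda)\ge\rho(h)-\tfrac12\epsilon+\tfrac12|\lambda|^2+2\operatorname{Re}(a\alpha+b\beta+\kappa\alpha\beta)\quad\text{on }V. \tag{3.3}
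$$

Let $\mu=\min_T|a|>0$, and choose $K>0$ so large that
$$
\min_T\rho(h)-\epsilon+\min\{2K,\tfrac12\mu^2K^2\}>L.
$$
Take $G$ and $S$ from lemma 2.1 for this $K$ and for $\eta=\epsilon/4$. Set $E=(e^{\kappa S}-1)/\kappa$, with $E=S$ if $\kappa=0$. Then $E$ is entire, $E(0)=0$, and $1+\kappa E=e^{\kappa S}$. Since $e^t-1\ge t$, we also have $|E|>K$ wherever $\operatorname{Re}S>K$.

Let $Z$ consist of $A$, the origin, and the zeros of $a$ in $U$. Let $B$ be a finite Blaschke product with zero set $Z$, put $w=B^N$, and define $\lambda=(\alpha,\beta)$ by
$$
\alpha=\Bigl(\frac{G(w)}a-b\,E(w)\Bigr)e^{-\kappa S(w)},\qquad \beta=a\,E(w). \tag{3.4}
$$
This map has the form in lemma 2.2, with the rational functions $1/a$, $b$ and $a$. For large $N$ it is therefore holomorphic near $\overline U$ and satisfies (c), (d), and (b) on $\{|\zeta|\le r\}$.

Since $a+\kappa\beta=ae^{\kappa S(w)}$, we have the identity
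$$
a\alpha+b\beta+\kappa\alpha\beta=\alpha(a+\kappa\beta)+b\beta=G(w).
$$
Inserting it into (3.3) gives
$$
\rho(h+\lambda)\ge\rho(h)-\tfrac12\epsilon+2\operatorname{Re}G(w)+\tfrac12|a|^2|E(w)|^2\quad\text{on }V. \tag{3.5}
$$
As $|w|\le1$, we have $2\operatorname{Re}G(w)>-\epsilon/2$, so (b) holds on $V$. On $T$ we have $|w|=1$, so at each point either $\operatorname{Re}G(w)>K$ or $|E(w)|>K$. In both cases (3.5) and the choice of $K$ give (a). ∎

*Remark.* The proof applies to any real quadratic polynomial $\rho$ on $\mathbb C^n$ whose Levi form is positive definite on some complex two-dimensional subspace. Take $\lambda$ with values in that subspace. Choose there a basis which is orthonormal for the Levi form and whose first vector is a zero of the holomorphic quadratic part of $\rho$. After multiplying this vector by a unimodular constant, we obtain (3.2) with some continuous $p,q$ and with $\kappa\alpha\beta+\nu\beta^2$ in place of $\kappa\alpha\beta$, where $\kappa\ge0$ and $\nu\in\mathbb C$. It then suffices to replace $b$ by $b+\nu\beta$ in the formula for $\alpha$.

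## 4. Proper discs missing the coordinate axes.

In this section we prove theorem 1.2 by applying the same two lemmas to the function $\sigma(z_1,z_2)=\max\{\operatorname{Re}z_1,\operatorname{Re}z_2\}$.

**4.1 Proposition.** *The function $\sigma$ permits lifting.*

*Proof.* In the coordinates $u=(z_1+z_2)/2$, $v=(z_1-z_2)/2$ we have $\sigma=\operatorname{Re}u+|\operatorname{Re}v|$. Let $h=(h_1,h_2)$, $A$, $L$, $\epsilon$ and $r$ be given in these coordinates, and put $x=\operatorname{Re}h_1$, $y=\operatorname{Re}h_2$.

Approximate $y/(|y|+\epsilon/4)$ on $T$ by a real trigonometric polynomial. This gives a Laurent polynomial $a$, real on $T$, and a number $\delta>0$ such that on $T$
$$
|\operatorname{Re}a|<1-\delta,\qquad y\operatorname{Re}a>|y|-\epsilon/4. \tag{4.1}
$$
Choose $K>0$ with
$$
\min_T\sigma(h)-\epsilon+\min\bigl\{K,\ \delta(K-\max_T|y|)\bigr\}>L,
$$
and take $G,S$ from lemma 2.1 for this $K$ and for $\eta=\epsilon/4$. Increase $r$ so that (4.1) and the inequality $|\operatorname{Im}a|\max_{\overline U}|S|<\epsilon/4$ hold on $V=\{r\le|\zeta|\le1\}$.

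Let $B$ be a finite Blaschke product with zero set $A\cup\{0\}$, put $w=B^N$, and define
$$
\lambda=\bigl(G(w)-aS(w),\ S(w)\bigr).
$$
For large $N$, lemma 2.2 gives (c), (d), and (b) on $\{|\zeta|\le r\}$. Write $s=\operatorname{Re}S(w)$. On $V$ we have $|y+s|\ge(y+s)\operatorname{Re}a+\delta|y+s|$, and hence
$$
\begin{aligned}
\sigma(h+\lambda)&\ge x+\operatorname{Re}G(w)-s\operatorname{Re}a-\epsilon/4+|y+s|\\
&\ge x+y\operatorname{Re}a-\epsilon/4+\operatorname{Re}G(w)+\delta|y+s|\\
&>\sigma(h)-\epsilon/2+\operatorname{Re}G(w)+\delta|y+s|.
\end{aligned}
$$
Since $\operatorname{Re}G(w)>-\epsilon/4$, this gives (b) on $V$. At each point of $T$ either $\operatorname{Re}G(w)>K$ or $s>K$, and (a) follows. ∎

*Proof of theorem 1.2.* Apply proposition 2.3 to $\sigma$ and the zero map. We obtain a holomorphic map $g=(g_1,g_2)\colon U\to\mathbb C^2$, as small as we please on $\{|\zeta|\le r\}$, such that $\max\{\operatorname{Re}g_1,\operatorname{Re}g_2\}\to+\infty$ as $|\zeta|\to1$. The map
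$$
f=(h_1e^{g_1},\,h_2e^{g_2},\,h_3,\dots,h_n)
$$
approximates $h$ on $\{|\zeta|\le r\}$, and each $f_j$ has the same zeros as $h_j$. It is proper because $|h_1|$ and $|h_2|$ are bounded away from zero near $T$. ∎

For $n=2$ and $h=(1,1)$, this is a proper disc missing both coordinate axes.

## 5. Boundary behavior when $c\ge1$.

For $c\ge1$ we have $\rho_c\le\rho_1=\operatorname{Re}(z_1^2+z_2^2)$. The second part of theorem 1.1 therefore follows from the next statement.

**5.1 Proposition.** *If $f=(f_1,f_2)\colon U\to\mathbb C^2$ is a proper holomorphic map, then $f_1^2+f_2^2$ has dense image in $\mathbb C$.*

*Proof.* Suppose not. Then for some $w_0\in\mathbb C$ the function $g=f_1^2+f_2^2-w_0$ is bounded away from zero. Since $f$ is not constant, we may assume that $f_1\not\equiv0$. Put $R=2|g(0)|$ and $D=\{\zeta\in U:|g(\zeta)|\le R\}$.

On $D$ we have $|f|^2\le2|f_1|^2+R+|w_0|$. By properness, $|f_1(\zeta)|\to\infty$ as $|\zeta|\to1$ within $D$. In particular, $f_1$ has only finitely many zeros in $D$. Let $P$ be the monic polynomial with exactly these zeros, counted with multiplicity. The function $\phi=P/f_1$ has neither zeros nor poles in $D$, and it tends to $0$ as $|\zeta|\to1$ within $D$. Hence $|\phi|\le C$ on $D$ for some constant $C$.

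For $n\ge1$, consider $\phi/g^n$ on the open set $\Omega=\{\zeta\in U:|g(\zeta)|<R\}$, which contains $0$. At boundary points of $\Omega$ lying in $U$, its modulus is at most $CR^{-n}$. At boundary points lying in $T$, it tends to $0$. The maximum principle gives
$$
|\phi(0)|\le CR^{-n}|g(0)|^n=C\,2^{-n}
$$
for all $n$. This contradicts $\phi(0)\ne0$. ∎
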